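\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\popt}{p_{\rm opt}}
\newcommand{\plin}{p_{\rm lin}}

\begin{document}
\title{Nearly optimal comparison of many Gaussian states with linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One measurement can establish with certainty that several quantum states are not all equal. For coherent states, and for a pair of squeezed vacua, the best such measurement is known to need only passive optics and photon detectors. Here we compare any number $N$ of unknown pure single-mode Gaussian states, using a randomly set multiport and photon counting. For squeezed vacua we derive exact expressions for the failure probability $\plin$ of this device and for the smallest failure probability $\popt$ allowed by quantum mechanics. We prove that $\plin\le\popt^{1-1/N}$ for all inputs, however strongly squeezed. If the states also have unknown displacements, the optimal exponent $L=-\ln\popt$ is reached up to $O((L+L^2)/N)$. Passive optics with vacuum ancillas and photon counting cannot reduce the order $1/N$, or the order $L^2/N$ for $1\le L\le N-1$, even with feed-forward.
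\end{abstract}
\maketitle

\section{Introduction}

Optical experiments increasingly rely on many sources which are meant to emit the same quantum state. Classical signals could be checked by measuring each of them and comparing the records. One copy of an unknown quantum state cannot be read out in this way. A joint measurement may nevertheless give an outcome which never occurs for equal states, and which therefore proves that there is a difference. This is unambiguous state comparison. For arbitrary pure states, the best strategy is the universal one, a projection onto the symmetric subspace \cite{barnett,jex,chefles}.

Prior knowledge about the states can make the measurement both simpler and more effective. Andersson, Curty and Jex \cite{acj} showed that a balanced multiport compares $N$ coherent states and outperforms the universal strategy. They also gave a parity test for two squeezed vacua. Comparison of coherent states by beam splitters was later shown to be optimal \cite{sedlak,kumar}, and Olivares {\it et al.}\ \cite{olivares} found the optimal setup for two squeezed vacua. Closely related measurements on two or three copies are used to test whether a state is Gaussian \cite{girardi,iyer,rad,briet}. In that problem the copies are identical, and it is the form of the state which is in doubt.

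For more than three states, with unknown squeezing, these results leave a gap. The coherent state test cannot be used, since it rejects identical squeezed states. Tests on separate pairs or triples miss differences between the groups. The optimal measurement is known abstractly, because identical Gaussian states span a subspace defined by rotational invariance \cite{howe,leverrier,girardi,chen}. To our knowledge, it has not been evaluated on many unequal inputs, and it has not been determined how closely linear optics can approach it. A similar question for universal comparison was raised in Ref.~\cite{jex}.

In this paper we apply the test of Ref.~\cite{olivares} to all output pairs of a random real multiport. Random choice among simple tests is a familiar way of approximating a projection in the verification of known states \cite{pallister}. The usual analysis bounds the difference between two failure probabilities, which says little when the optimal one is exponentially small. We bound their ratio. For $N$ arbitrary squeezed vacua we find
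\begin{equation}
\popt\le\plin\le\popt^{\,1-1/N}.
\label{main}
\end{equation}
For $N\ge4$ arbitrary pure Gaussian states, a class which includes the coherent states, we find
\begin{equation}
\popt\le\plin\le\popt\exp\left[\frac{2(3L+1)^2}{N-3}\right],\qquad L=-\ln\popt .
\label{main2}
\end{equation}
Neither result needs a bound on the energy. We then show that losses of these orders are unavoidable in passive optics. All components are taken to be ideal.

\section{Comparison of Gaussian states}

\subsection{States which must pass the test}

We write a squeezed vacuum as
\begin{equation}
|\zeta\rangle=\hat S(\zeta)|0\rangle=(1-|\zeta|^2)^{1/4}\exp(\zeta\hat a^{\dagger2}/2)|0\rangle,\qquad|\zeta|<1 .
\end{equation}
Every pure Gaussian state of one mode is a displaced squeezed vacuum, $|\alpha,\zeta\rangle=\hat D(\alpha)|\zeta\rangle$.

A comparison test is described by an operator $0\le A\le1$, whose expectation value is the probability that the input passes. For unequal inputs this is the failure probability. The test is unambiguous for a class of states if $N$ copies of any member of the class always pass. Let $P_0$ project onto the closed span of these $N$-copy states. Since $A\le1$, the test is unambiguous exactly when $AP_0=P_0$, and then
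\begin{equation}
A=P_0+(1-P_0)A(1-P_0)\ge P_0 .
\label{split}
\end{equation}
By this standard argument \cite{chefles,sedlak}, $A=P_0$ is optimal for all inputs at once, and $\popt=\langle P_0\rangle$. The range of $P_0$ consists of symmetric states, so $\popt$ never exceeds the failure probability of the universal strategy.

To describe $P_0$, we introduce $d$ {\it tested modes} $\hat b_1,\dots,\hat b_d$ and the operators
\begin{equation}
\hat K_+=\hat K_-^\dagger=\frac12\sum_{j=1}^d\hat b_j^{\dagger2},\qquad\hat n=\sum_{j=1}^d\hat b_j^\dagger\hat b_j .
\end{equation}
These operators are unchanged by real orthogonal transformations of the tested modes.

For the class of squeezed vacua we take $d=N$, and the tested modes are the input modes $\hat a_j$. As $|\zeta\rangle^{\otimes N}\propto\exp(\zeta\hat K_+)|0\rangle$, the range of $P_0$ is spanned by the states $\hat K_+^k|0\rangle$, $k=0,1,\dots$.

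For the class of all pure Gaussian states, we first use a real multiport to separate the mode $\hat b_0=\sum_j\hat a_j/\sqrt N$ from $d=N-1$ tested modes. This maps $|\alpha,\zeta\rangle^{\otimes N}$ to $|\sqrt N\alpha,\zeta\rangle\otimes|\zeta\rangle^{\otimes d}$. At fixed $\zeta$, the states $|\sqrt N\alpha,\zeta\rangle$ span the whole space of mode $0$. Hence $P_0$ is the identity on that mode, and on the tested modes it again projects onto the span of the $\hat K_+^k|0\rangle$. Mode $0$ does not have to be measured.

\subsection{Two or three states}

If $d=1$, the projector $P_0$ selects even photon numbers. If $d=2$, a phase shifter and a balanced beam splitter produce the modes
\begin{equation}
\hat c_\pm^\dagger=\frac{1}{\sqrt2}(\hat b_1^\dagger\pm i\hat b_2^\dagger),\qquad
\hat c_+^\dagger\hat c_-^\dagger=\frac12(\hat b_1^{\dagger2}+\hat b_2^{\dagger2}),
\label{pair}
\end{equation}
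and $P_0$ selects equal photon numbers in these two modes. Passive optics is therefore optimal for two squeezed vacua, and for two or three general pure Gaussian states. These are the measurements appearing in Refs.~\cite{acj,olivares,girardi,iyer,rad}, and they will be our building blocks.

\subsection{Several states}

From now on $d\ge3$. We send the tested modes through a multiport whose matrix $O$ is drawn from the uniform (Haar) distribution on the real orthogonal group ${\rm O}(d)$. We group the outputs in pairs, combine each pair as in Eq.~(\ref{pair}), and count photons. The input passes if the two counts agree in every pair and if, for odd $d$, the unpaired mode contains an even number of photons. The setting is chosen before the light arrives, so the whole device is one passive interferometer followed by detectors.

For every $O$, the operator $\hat K_+$ adds either one photon to both modes of a pair or two photons to the unpaired mode. All the states $\hat K_+^k|0\rangle$ therefore pass, and the test is unambiguous. The balanced multiport of Ref.~\cite{acj} corresponds to one particular setting for $d=N-1$, in which outputs $k$ and $N-k$ form a pair. We write $\plin$ for the probability to pass, including the random choice of $O$.

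Let $\mathcal Y_l$ be the space of $l$-photon states of the tested modes which are annihilated by $\hat K_-$. We use the decomposition into harmonic polynomials \cite{howe}, according to which the Fock space is the orthogonal sum of the spaces $\hat K_+^k\mathcal Y_l$, with $k,l\ge0$. Each $\mathcal Y_l$ is irreducible under ${\rm O}(d)$, and
\begin{equation}
\dim\mathcal Y_l=\frac{s+l}{s}\,\frac{(2s)_l}{l!},\qquad s=\frac d2-1,
\label{dim}
\end{equation}
where $(x)_l=x(x+1)\cdots(x+l-1)$. Let $P_l$ project onto $\bigoplus_k\hat K_+^k\mathcal Y_l$. For $l=0$ this is the optimal test. For any input we define
\begin{equation}
H(t)=\sum_{l=0}^\infty\frac{s}{s+l}\,\langle P_l\rangle\,t^l,\qquad-1\le t\le1 .
\label{H}
\end{equation}
This series has nonnegative coefficients, and $H(1)\le1$. In Appendix~\ref{appA} we show that
\begin{equation}
\popt=H(0),\qquad\plin=\E_t\,H(t).
\label{avg}
\end{equation}
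Here $\E$ denotes an average, and $t$ is one coordinate of a uniformly distributed unit vector in $\mathbb R^q$, with $q=d-1$ for even $d$ and $q=d-2$ for odd $d$. Its odd moments vanish, and
\begin{equation}
\E\,t^{2k}=\frac{(1/2)_k}{(q/2)_k}\le\frac{(2k-1)!!}{q^k}.
\label{moments}
\end{equation}
The multiport thus samples $H$ at distances of order $d^{-1/2}$ from the point which gives the optimal failure probability.

For $l\ge1$, the weight of $\langle P_l\rangle$ in $\plin$ is largest at $l=2$, where it equals $s/[(s+2)q]\le1/(d+2)$. Consequently
\begin{equation}
\plin\le\popt+\frac{1-\popt}{d+2}.
\label{gap}
\end{equation}
The success probability is at least a fraction $1-1/(d+2)$ of the optimal one. This holds for every input, including entangled and non-Gaussian states.

To control small failure probabilities we need a second expression for $H$, derived in Appendix~\ref{appB}. For $|t|<1$,
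\begin{equation}
H(t)=s(1-t^2)\int d\mu(\zeta)\,\big\langle\hat S_d(\zeta)\,t^{\hat n}\,\hat S_d(\zeta)^\dagger\big\rangle,\qquad
d\mu(\zeta)=\frac{d^2\zeta}{\pi(1-|\zeta|^2)^2},
\label{integral}
\end{equation}
where $\hat S_d=\hat S^{\otimes d}$ acts on the tested modes. The measure $d\mu$ on the unit disc is invariant under squeezing and phase shifts. For functions of $|\zeta|$ alone it reduces to $du$, where $u=|\zeta|^2/(1-|\zeta|^2)\in[0,\infty)$ is the mean photon number of $|\zeta\rangle$.

\subsection{Comparing many squeezed vacua}

Let the input be $|\zeta_1\rangle\otimes\dots\otimes|\zeta_N\rangle$, with $d=N$ and $s+1=N/2$. A squeezed vacuum with mean photon number $u$ has the generating function $\langle t^{\hat a^\dagger\hat a}\rangle=[1+(1-t^2)u]^{-1/2}$. The integrand in Eq.~(\ref{integral}) is a product of $N$ such factors, with $u$ replaced by the mean photon numbers $u_j(\zeta)$ of the states $\hat S(\zeta)^\dagger|\zeta_j\rangle$.

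We combine the factors using the Feynman parameter identity
\begin{equation}
\prod_{j=1}^Nx_j^{-1/2}=\E_y\Big(\sum_{j=1}^Ny_j^2x_j\Big)^{-N/2},\qquad x_j>0,
\end{equation}
where $y$ is a uniformly distributed unit vector in $\mathbb R^N$. The identity follows by integrating $\exp(-\sum_jx_jz_j^2)$ over $z\in\mathbb R^N$ in polar coordinates. It gives
\begin{equation}
H(t)=s(1-t^2)\,\E_y\int d\mu(\zeta)\Big[1+(1-t^2)\sum_jy_j^2u_j(\zeta)\Big]^{-s-1}.
\label{combined}
\end{equation}
The order of integration could be exchanged since the integrand is positive.

The sum in Eq.~(\ref{combined}) is the mean photon number of the single mode $\sum_jy_j\hat a_j$ after the squeezing $\hat S(\zeta)^\dagger$. Let $V_j$ be the covariance matrix of $|\zeta_j\rangle$, normalized so that the vacuum has the unit matrix. Before the squeezing, this mode is in a squeezed thermal state with covariance matrix $\sum_jy_j^2V_j$. Its thermal photon number $\nu=\nu(y)\ge0$ is given by
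\begin{equation}
(1+2\nu)^2=\det\Big(\sum_jy_j^2V_j\Big)
=\sum_{i,j}y_i^2y_j^2\left(\frac{2}{|\langle\zeta_i|\zeta_j\rangle|^4}-1\right).
\label{nu}
\end{equation}
The second form uses $\det V_j=1$ and $|\langle\zeta_i|\zeta_j\rangle|^{-4}=\det[(V_i+V_j)/2]$. Since $d\mu$ is invariant, we may, for each $y$, take the state of this mode to be thermal. The sum in Eq.~(\ref{combined}) then equals $\nu+(1+2\nu)u$. Integrating over $u$, we obtain
\begin{equation}
H(t)=\E_y\,\frac{1}{(1+2\nu)\,[1+(1-t^2)\nu]^{s}} .
\end{equation}
By continuity this also holds at $t=\pm1$.

We now write $1+(1-t^2)\nu=(1+\nu)[1-t^2\nu/(1+\nu)]$, expand in $t^2$, and use Eqs.~(\ref{avg}) and (\ref{moments}). The exact failure probabilities are
\begin{eqnarray}
\popt&=&\E_y\,X,\qquad X=\frac{1}{(1+2\nu)(1+\nu)^{N/2-1}},\label{exactopt}\\
\plin&=&\E_y\left[X\sum_{k=0}^\infty\frac{(s)_k}{(q/2)_k}\,\frac{(1/2)_k}{k!}\Big(\frac{\nu}{1+\nu}\Big)^k\right].\label{exactlin}
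\end{eqnarray}
As for coherent states \cite{acj}, they depend only on the pairwise overlaps of the inputs.

Since $q/2\ge s$, the series in Eq.~(\ref{exactlin}) is at most $[1-\nu/(1+\nu)]^{-1/2}=\sqrt{1+\nu}$, with equality for odd $N$. Moreover $X\le(1+\nu)^{-N/2}$, which means that $\sqrt{1+\nu}\le X^{-1/N}$. By concavity,
\begin{equation}
\plin\le\E_yX^{1-1/N}\le(\E_yX)^{1-1/N}=\popt^{\,1-1/N}.
\end{equation}
This proves Eq.~(\ref{main}) for $N\ge3$, and for $N=2$ the test is optimal. Whatever the inputs, the multiport gives up at most one $N$th of the optimal exponent.

As an example, suppose that the inputs consist of $m=\lfloor N/2\rfloor$ pairs $|\sigma_i\rangle|{-\sigma_i}\rangle$, with real $\sigma_i$ and $\sigma_i^2\le3/5$, and of one further vacuum if $N$ is odd. Appendix~\ref{appD} shows that
\begin{equation}
F\le\popt\le\frac54F,\qquad F=\prod_{i=1}^m(1-\sigma_i^2).
\label{paired}
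\end{equation}
Take $N=2m$ and all $\sigma_i=\sigma=\sqrt{3/5}$. Equation~(\ref{main}) gives $\plin<2\,(2/5)^m$. The universal strategy passes $N$ copies of the normalized superposition of $|\sigma\rangle$ and $|{-\sigma}\rangle$. As $\langle\sigma|{-\sigma}\rangle=1/2$, this superposition has fidelity $3/4$ with each input, so the universal failure probability is at least $(9/16)^m$. Testing $m$ separate pairs optimally fails with probability at least $(0.436)^m$, even if each $|\sigma\rangle$ is paired with a $|{-\sigma}\rangle$ (see Appendix~\ref{appD}). Here the multiport is exponentially better than both earlier strategies.

\subsection{Comparing displaced squeezed states}

We turn to general Gaussian inputs, with $d=N-1\ge3$. The argument only uses that the tested modes are in a Gaussian state, so it also covers mixed and correlated Gaussian inputs. Suppose that $\popt\le e^{-L}$, where $L\ge0$.

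For $0\le t<1$, put $\kappa=(1-t)/(1+t)$. In Appendix~\ref{appC} we prove that $\ln\langle t^{\hat n}\rangle$ is a convex function of $\kappa$ for every Gaussian state. By H\"older's inequality, integration preserves logarithmic convexity. Equation~(\ref{integral}) therefore shows that $H(t)/(1-t^2)$ is logarithmically convex in $\kappa$. This function is at most $e^{-L}$ at $\kappa=1$, and at most $4/3$ at $\kappa=1/3$, where $t=1/2$. For $0\le t\le1/2$ we have $\kappa=(1-\theta)+\theta/3$, with $\theta=3t/(1+t)\le3t$. Thus $H(t)\le e^{-(1-\theta)L}(4/3)^\theta$, and since $3\ln(4/3)<1$,
\begin{equation}
H(t)\le e^{-L+\Lambda t},\qquad\Lambda=3L+1 .
\label{growth}
\end{equation}
This bound also holds for $1/2\le t\le1$, where its right hand side exceeds one.

Only the even part $H_e(t)=[H(t)+H(-t)]/2$ contributes to $\plin$. If $\Lambda|t|\le1$, the nonnegativity of the coefficients of $H$ gives
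\begin{equation}
H_e(t)\le(1-\Lambda^2t^2)H(0)+\Lambda^2t^2H(1/\Lambda)
\le e^{-L}[1+(e-1)\Lambda^2t^2]\le e^{-L}\cosh(2\Lambda t).
\end{equation}
If $\Lambda|t|\ge1$, the same final bound follows from $H_e(t)\le H(|t|)$, Eq.~(\ref{growth}), and $e^x\le\cosh2x$ for $x\ge1$. Equation~(\ref{moments}) gives $\E_t\cosh(2\Lambda t)\le\exp(2\Lambda^2/q)$, and $q\ge N-3$. Hence
\begin{equation}
\plin\le\exp\left[-L+\frac{2(3L+1)^2}{N-3}\right].
\end{equation}
Choosing $L=-\ln\popt$ proves Eq.~(\ref{main2}). Using Eq.~(\ref{gap}) for small $L$, we can summarize the loss in the exponent as
\begin{equation}
\ln\frac{\plin}{\popt}\le
\begin{cases}
2L/(N+1),&0\le L\le1,\\
32L^2/(N-3),&L\ge1.
\end{cases}
\label{loss}
\end{equation}
As $N$ grows, the ratio of the failure probabilities tends to one if $L=o(\sqrt N)$, and the ratio of their logarithms tends to one if $L=o(N)$.

\section{Limits of passive optics}

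One might hope to remove these losses with a more elaborate setup. By a {\it passive scheme} we mean a finite sequence of passive interferometers and photon counting measurements, acting on the inputs and on ancillary modes in the vacuum. The settings and the final decision may depend on earlier counts and on random numbers.

The operator $A$ of any passive scheme has the form
\begin{equation}
A=\sum_v|v\rangle\langle v|,\qquad\langle v|=c_v\langle0|\prod_{r=1}^{l}(w_r\cdot\hat a).
\label{product}
\end{equation}
Here $w\cdot\hat a=\sum_jw_j\hat a_j$, and the number $l$ and the complex vectors $w_r$ depend on $v$. The sum runs over the records which pass, and includes an integral over any continuous random settings. This well-known structure (see, for instance, Ref.~\cite{calsamiglia}) arises as follows. We may count all remaining modes at the end and ignore the extra results. A complete record fixes all the settings, so its amplitude is that of a number state behind one fixed interferometer. Propagated backwards, this state is a product of linear combinations of creation operators, acting on the vacuum. Projecting the ancillas onto the vacuum removes their operators from each factor.

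\subsection{Unknown displacement and squeezing}

Consider a passive scheme which is unambiguous for all pure Gaussian states, with $d=N-1\ge3$, and let $p$ denote its failure probability. We choose a uniformly random orthonormal pair $x,y$ in the $d$-dimensional subspace of $\mathbb R^N$ orthogonal to $(1,\dots,1)$. As inputs we take coherent states with amplitudes
\begin{equation}
\alpha_j=\sqrt{L/2}\,(x_j+iy_j).
\end{equation}
Mode $0$ is then empty. Since $\sum_j\alpha_j^2=0$, the input is annihilated by $\hat K_-$, and it is orthogonal to $\hat K_+^k|0\rangle$ for $k\ge1$. Therefore $\popt=e^{-L}$. The test of Ref.~\cite{acj} would achieve this value, but it is not unambiguous for the present class.

For an $l$-photon term of Eq.~(\ref{product}), define
\begin{equation}
f_v(z)=\frac1{l!}\langle v|(z\cdot\hat a^\dagger)^l|0\rangle=c_v\prod_{r=1}^l(w_r\cdot z).
\end{equation}
This term contributes $e^{-L}(L/2)^l|f_v(x+iy)|^2$ to $p$. Given $x$, the distribution of $y$ is a mixture of uniform distributions on circles $y=e_1\cos\phi+e_2\sin\phi$. This is where $d\ge3$ is needed. On each circle, $e^{i\phi}\,w\cdot(x+iy)$ is a polynomial in $e^{i\phi}$ of degree at most two, whose linear coefficient is $w\cdot x$. Mahler's inequality \cite{mahler} states that
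\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\ln|c_0+c_1e^{i\phi}+c_2e^{2i\phi}|\,d\phi\ge\ln\frac{|c_1|}{2}.
\end{equation}
We apply it to each factor of $f_v$. Convexity of the exponential then gives $\E_y|f_v(x+iy)|^2\ge4^{-l}|f_v(x)|^2$, and so
\begin{equation}
\E_{x,y}|f_v(x+iy)|^2\ge4^{-l}|\E_xf_v(x)|^2=4^{-l}|\langle v|\Omega_l\rangle|^2,\qquad
|\Omega_l\rangle=\frac1{l!}\E_x(x\cdot\hat a^\dagger)^l|0\rangle .
\end{equation}

The vector $|\Omega_l\rangle$ vanishes for odd $l$, and is proportional to $\hat K_+^{l/2}|0\rangle$ for even $l$. It must pass the test, so that
\begin{equation}
\sum_v|\langle v|\Omega_l\rangle|^2=\langle\Omega_l|\Omega_l\rangle=\frac{\E(x\cdot x')^l}{l!},
\end{equation}
where $x'$ is an independent copy of $x$. We sum over $l=2k$, using Eq.~(\ref{moments}) with $q$ replaced by $d$, and the bound $(d/2)_k\le(d/2)^ke^{k(k-1)/d}$. With $\eta=L^2/(128d)$, the result is
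\begin{equation}
\E_{x,y}\,\frac{p}{\popt}\ge\sum_{k=0}^\infty\frac{(L/16)^{2k}}{k!\,(d/2)_k}
\ge\sum_{k=0}^\infty\frac{\eta^k}{k!}e^{-k(k-1)/d}\ge e^{\eta-\eta^2/d}.
\end{equation}
The last step is Jensen's inequality for a Poisson distribution of mean $\eta$. If $L\le d$, then $\eta/d\le1/128$. For every $0<L\le N-1$, there is consequently an input with $\popt=e^{-L}$ and
\begin{equation}
\ln\frac p\popt\ge\frac{L^2}{130\,(N-1)}.
\label{lower}
\end{equation}

Optimal comparison of pure Gaussian states by a passive scheme is thus possible if and only if $N\le3$. Together, Eqs.~(\ref{loss}) and (\ref{lower}) show that for $N\ge4$ and $1\le L\le N-1$ the smallest worst-case loss is of order $L^2/N$, and that the random multiport attains this order.

\subsection{Unknown squeezing only}

Now let the scheme be unambiguous for squeezed vacua, with $m=\lfloor N/2\rfloor\ge7$. We use the paired inputs $|\psi\rangle$ of Eq.~(\ref{paired}), with $\sigma_i=\sigma\xi_i$ and $\sigma^2=3/5$. The $\xi_i$ are independent, and take the values $-1,0,1$ with probabilities $1/6,2/3,1/6$. Their first four moments are those of a Gaussian of variance $1/3$. Hence, for any complex symmetric matrix $B$,
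\begin{equation}
\E\,|\xi^TB\xi|^2=\frac19\left(|{\rm Tr}B|^2+2\,{\rm Tr}B^\dagger B\right).
\label{wick}
\end{equation}

For a four-photon term of Eq.~(\ref{product}), expanding the squeezed vacua gives
\begin{equation}
\langle v|\psi\rangle=c_v\sqrt F\,(\ell_{12}\ell_{34}+\ell_{13}\ell_{24}+\ell_{14}\ell_{23}),\qquad
\ell_{rr'}=\sum_jw_{rj}w_{r'j}\zeta_j .
\end{equation}
Only six linear functions of $\xi$ occur. Thus $\langle v|\psi\rangle=\sqrt F\,\xi^TM_v\xi$, where $M_v$ is a symmetric $m\times m$ matrix of rank at most six. Let $|\Omega\rangle$ be the state $\hat K_+^2|0\rangle$, normalized. Equation~(\ref{overlap}) in Appendix~\ref{appD}, with $g_2=\sigma^2\xi^T\xi/2$, gives
\begin{equation}
\langle v|P_0|\psi\rangle=\sqrt F\,\beta_v\,\xi^T\xi,\qquad
\beta_v=\sigma^2\sqrt{\frac{2}{N(N+2)}}\,\langle v|\Omega\rangle .
\end{equation}
Since $|\Omega\rangle$ must pass, $\sum_v|\beta_v|^2=2\sigma^4/[N(N+2)]$. Keeping only four-photon terms in Eq.~(\ref{split}), we find
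\begin{equation}
p-\popt\ge F\sum_v|\xi^TB_v\xi|^2,\qquad B_v=M_v-\beta_v\mathbf 1 .
\end{equation}

The matrix $B_v$ has $m-6$ eigenvalues equal to $-\beta_v$. Let $T$ be the sum of the other six. By Schur's inequality, ${\rm Tr}B_v^\dagger B_v$ is at least the sum of the squared moduli of the eigenvalues, and hence at least $|T|^2/6$. The bracket in Eq.~(\ref{wick}) is therefore at least
\begin{equation}
|T-(m-6)\beta_v|^2+\frac{|T|^2}{3}\ge\frac{(m-6)^2|\beta_v|^2}{4}.
\end{equation}
It follows that the average of $(p-\popt)/F$ is at least $\sigma^4(m-6)^2/[18N(N+2)]$. By Eq.~(\ref{paired}), one of the inputs satisfies
\begin{equation}
\frac p\popt\ge1+\frac{2(m-6)^2}{125\,N(N+2)},\qquad\popt\ge(2/5)^m\ge e^{-N/2}.
\end{equation}
If a passive scheme obeys $p\le\popt^{\,1-\epsilon}$ for all squeezed vacua, then necessarily
\begin{equation}
\epsilon\ge\frac2N\ln\left[1+\frac{2(m-6)^2}{125\,N(N+2)}\right].
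\end{equation}
For large $N$ this exceeds $0.007/N$. No passive scheme can therefore replace the $1/N$ in Eq.~(\ref{main}) by a quantity of smaller order.

\section{Conclusions}

We have extended multiport comparison from coherent states to any number of pure single-mode Gaussian states. For squeezed vacua we evaluated both the optimal measurement and a randomly set multiport exactly, and showed that the multiport retains at least a fraction $1-1/N$ of the optimal exponent for every input. With unknown displacements it loses an amount of order $L^2/N$ in the worst case, for $1\le L\le N-1$. In both problems, vacuum ancillas and feed-forward can reduce the worst-case loss by at most a constant factor as $N$ grows.

Several questions remain. The constants in the upper and lower bounds are far apart, and for displaced states Eq.~(\ref{main2}) is informative only when $L$ is a small fraction of $N$. The lower bounds do not cover local oscillators, squeezers or ancillary photons. Finally, the method is more demanding than the comparison of coherent states. It needs detectors which resolve photon numbers, it absorbs the tested modes, and, as for two squeezed vacua \cite{olivares}, loss can cause equal states to be rejected. It would be useful to find the corresponding results when a small probability of such rejections is allowed.

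\appendix

\section{Averaging over the multiport}
\label{appA}

Here we prove Eq.~(\ref{avg}). Let $\Pi$ project onto the states which pass when $O$ is the unit matrix, and let $U_O$ be the unitary operator of the multiport. Both operators commute with $\hat K_\pm$ and $\hat n$. They therefore preserve $\mathcal Y_l$, and their action there determines their action on every $\hat K_+^k\mathcal Y_l$. By Schur's lemma,
\begin{equation}
\E_O\,U_O^\dagger\Pi U_O=\sum_l\lambda_lP_l,\qquad
\lambda_l=\frac{{\rm rank}(\Pi|_{\mathcal Y_l})}{\dim\mathcal Y_l}.
\end{equation}
No state with an odd total photon number passes, so $\lambda_l=0$ for odd $l$.

With $r=\lceil d/2\rceil$, the passing count patterns of $2k$ photons correspond to the $(r)_k/k!$ ways of distributing $k$ photon pairs among $r$ places. The $2k$-photon space is the direct sum of $\mathcal Y_{2k}$ and the image of the $(2k-2)$-photon space under the injective map $\hat K_+$. For $k\ge1$ we obtain
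\begin{equation}
{\rm rank}(\Pi|_{\mathcal Y_{2k}})=\frac{(r)_k}{k!}-\frac{(r)_{k-1}}{(k-1)!}=\frac{(r-1)_k}{k!}.
\end{equation}
Using $(2x)_{2k}=4^k(x)_k(x+1/2)_k$ in Eq.~(\ref{dim}), we also have
\begin{equation}
\dim\mathcal Y_{2k}=\frac{s+2k}{s}\,\frac{(s)_k(s+1/2)_k}{k!\,(1/2)_k}.
\end{equation}
For even $d$, $r-1=s$ and $q/2=s+1/2$. For odd $d$, $r-1=s+1/2$ and $q/2=s$. In both cases
\begin{equation}
\lambda_{2k}=\frac{s}{s+2k}\,\frac{(1/2)_k}{(q/2)_k}=\frac{s}{s+2k}\,\E\,t^{2k}.
\end{equation}
Together with $\lambda_0=1$, this is Eq.~(\ref{avg}).

\section{The integral over squeezing parameters}
\label{appB}

Fix a unit vector $|h\rangle\in\mathcal Y_l$. From $[\hat K_-,\hat K_+]=\hat n+d/2$, the vectors
\begin{equation}
|h,k\rangle=\frac{\hat K_+^k|h\rangle}{\sqrt{k!\,(s+l+1)_k}},\qquad k=0,1,\dots,
\label{tower}
\end{equation}
are orthonormal. Under common squeezing and phase shifts they span an irreducible representation of the double cover of SU(1,1), in which $|\langle h|\hat S_d(\zeta)|h\rangle|^2=(1-|\zeta|^2)^{s+l+1}$ \cite{howe,perelomov}. Since $s>0$,
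\begin{equation}
\int d\mu(\zeta)\,|\langle h|\hat S_d(\zeta)|h\rangle|^2=\int_0^\infty\frac{du}{(1+u)^{s+l+1}}=\frac1{s+l}
\end{equation}
is finite, and the representation is square integrable.

For an irreducible square integrable representation $U_g$ of a unimodular group, the orthogonality relations state that $\int dg\,U_g|\phi\rangle\langle\phi|U_g^\dagger$ is the same multiple of the identity for every unit vector $|\phi\rangle$ \cite{dixmier}. The $|h,k\rangle$ are eigenvectors of the phase shifts, so for them the group integral reduces to one over $\zeta$. Therefore, for every $k$,
\begin{equation}
\int d\mu(\zeta)\,\hat S_d(\zeta)|h,k\rangle\langle h,k|\hat S_d(\zeta)^\dagger=\frac1{s+l}\sum_{k'}|h,k'\rangle\langle h,k'| .
\end{equation}
We multiply by $t^{l+2k}$, and sum over $k$, over an orthonormal basis of $\mathcal Y_l$, and over $l$. For $|t|<1$, the expectation values converge absolutely, and
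\begin{equation}
\int d\mu(\zeta)\,\big\langle\hat S_d(\zeta)\,t^{\hat n}\,\hat S_d(\zeta)^\dagger\big\rangle=\frac1{1-t^2}\sum_l\frac{t^l}{s+l}\langle P_l\rangle .
\end{equation}
This is Eq.~(\ref{integral}). For $t=0$ it is the known resolution of $P_0$ into identical squeezed states \cite{perelomov,chen}.

\section{Convexity for Gaussian states}
\label{appC}

Let $R$ be the vector of the $2d$ quadratures, each normalized to unit variance in the vacuum. The expectation value of $t^{\hat n}$ is the average of $(1+\kappa)^d\exp(-\kappa|R|^2/2)$ over the Wigner function, where $\kappa=(1-t)/(1+t)$. For a Gaussian state, let $\gamma_i>0$ be the eigenvalues of the covariance matrix, and $\delta_i$ the components of the mean along its eigenvectors. Gaussian integration gives
\begin{equation}
\ln\langle t^{\hat n}\rangle=\varphi(\kappa)-\frac12\sum_{i=1}^{2d}\frac{\kappa\,\delta_i^2}{1+\kappa\gamma_i},\qquad
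\varphi(\kappa)=d\ln(1+\kappa)-\frac12\sum_{i=1}^{2d}\ln(1+\kappa\gamma_i).
\end{equation}
The displacement term is convex, because $\kappa/(1+\kappa\gamma_i)$ is concave.

The function $e^\varphi$ is the photon number generating function of the same state with its displacement removed. It is nondecreasing in $t\ge0$, so $\varphi'(\kappa)\le0$ for $0<\kappa\le1$. In terms of $x_i=\gamma_i/(1+\kappa\gamma_i)$, this says that $\sum_ix_i\ge2d/(1+\kappa)$. The Cauchy--Schwarz inequality now gives
\begin{equation}
\varphi''(\kappa)=\frac12\sum_ix_i^2-\frac d{(1+\kappa)^2}\ge\frac1{4d}\Big(\sum_ix_i\Big)^2-\frac d{(1+\kappa)^2}\ge0,
\end{equation}
which completes the proof.

\section{Oppositely squeezed pairs}
\label{appD}

Let $|\psi\rangle=|\zeta_1\rangle\otimes\dots\otimes|\zeta_N\rangle$, with $d=N\ge2$ and vacuum probability $F=\prod_j(1-|\zeta_j|^2)^{1/2}$. The overlap formula for squeezed vacua gives
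\begin{equation}
\langle0|e^{z\hat K_-}|\psi\rangle=\sqrt F\prod_j(1-z\zeta_j)^{-1/2}=\sqrt F\sum_kg_kz^k,
\end{equation}
which defines the coefficients $g_k$. Using Eq.~(\ref{tower}) with $|h\rangle=|0\rangle$, we find
\begin{equation}
\langle0,k|\psi\rangle=g_k\sqrt{\frac{F\,k!}{(N/2)_k}},\qquad
\popt=F\sum_k\frac{k!}{(N/2)_k}|g_k|^2 .
\label{overlap}
\end{equation}
Since $g_0=1$, we have $\popt\ge F$.

For paired inputs with $|\sigma_i|\le\sigma$, the product is $\prod_{i=1}^m(1-z^2\sigma_i^2)^{-1/2}$. The odd coefficients vanish, and $0\le g_{2k}\le\sigma^{2k}(N/4)_k/k!$. Therefore
\begin{equation}
\frac{\popt}{F}\le\sum_k\sigma^{4k}\frac{(N/4)_k}{(N/4+1/2)_k}\,\frac{(1/2)_k}{k!}\le\frac1{\sqrt{1-\sigma^4}},
\end{equation}
and $\sigma^2=3/5$ gives Eq.~(\ref{paired}). For the single pair $|\sigma\rangle|{-\sigma}\rangle$, the terms $k=0$ and $k=2$ of Eq.~(\ref{overlap}) give $\popt\ge(1-\sigma^2)(1+\sigma^4/4)=0.436$, the value used in the example.

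\begin{thebibliography}{99}
\bibitem{barnett} S. M. Barnett, A. Chefles, and I. Jex, Phys. Lett. A {\bf 307}, 189 (2003).
\bibitem{jex} I. Jex, E. Andersson, and A. Chefles, {\it Comparing the states of many quantum systems}, arXiv:quant-ph/0305120.
\bibitem{chefles} A. Chefles, E. Andersson, and I. Jex, {\it Unambiguous comparison of the states of multiple quantum systems}, arXiv:quant-ph/0402125.
\bibitem{acj} E. Andersson, M. Curty, and I. Jex, {\it Experimentally realizable quantum comparison of coherent states and its applications}, arXiv:quant-ph/0601130.
\bibitem{sedlak} M. Sedl\'ak, M. Ziman, O. P\v ribyla, V. Bu\v zek, and M. Hillery, arXiv:0706.1892; M. Sedl\'ak, M. Ziman, V. Bu\v zek, and M. Hillery, {\it Unambiguous comparison of ensembles of quantum states}, arXiv:0712.1616.
\bibitem{kumar} N. Kumar, U. Chabaud, E. Kashefi, D. Markham, and E. Diamanti, {\it Optimal quantum-programmable projective measurements with coherent states}, arXiv:2009.13201.
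\bibitem{olivares} S. Olivares, M. Sedl\'ak, P. Rap\v can, M. G. A. Paris, and V. Bu\v zek, {\it Optimal unambiguous comparison of two unknown squeezed vacua}, Phys. Rev. A {\bf 83}, 012313 (2011).
\bibitem{girardi} F. Girardi, F. Witteveen, F. A. Mele, L. Bittel, S. F. E. Oliviero, D. Gross, and M. Walter, {\it Is it Gaussian? Testing bosonic quantum states}, arXiv:2510.07305.
\bibitem{iyer} V. Iyer, B. O'Gorman, O. Parekh, K. Thompson, and A. Zhao, {\it Optimal testing of fermionic and bosonic Gaussian states}, arXiv:2609.39113.
\bibitem{rad} M. Yaghubi Rad {\it et al.}, {\it Testing quantum Gaussianity with constant sample complexity}, arXiv:2609.40270.
\bibitem{briet} J. Bri\"et, D. Castro-Silva, M. Walter, and F. Witteveen, {\it Testing bosonic and fermionic Gaussian states with a constant number of copies}, arXiv:2610.06794.
\bibitem{howe} R. Howe and E. C. Tan, {\it Non-Abelian Harmonic Analysis} (Springer, New York, 1992).
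\bibitem{leverrier} A. Leverrier, {\it $SU(p,q)$ coherent states and a Gaussian de Finetti theorem}, arXiv:1612.05080.
\bibitem{chen} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, and F. Witteveen, {\it Optimal tomography of bosonic and fermionic Gaussian states}, arXiv:2607.11847.
\bibitem{pallister} S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. {\bf 120}, 170502 (2018).
\bibitem{calsamiglia} J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301(R) (2002).
\bibitem{mahler} K. Mahler, Mathematika {\bf 7}, 98 (1960).
\bibitem{perelomov} A. Perelomov, {\it Generalized Coherent States and Their Applications} (Springer, Berlin, 1986).
\bibitem{dixmier} J. Dixmier, {\it $C^*$-Algebras} (North-Holland, Amsterdam, 1977), Chap.~14.
\end{thebibliography}

\end{document}
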